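\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\overline F}
\newcommand{\Bad}{\mathrm{Bad}}

\begin{document}
\title{Strong laws for Birkhoff sums of measure-preserving systems with an arbitrary order of infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a conservative ergodic transformation preserving an infinite measure. Bonanno and Schindler obtained a strong law for the Birkhoff sums of integrable observables by prolonging the sums by the longest excursion from a set $E$. They require rapidly $\psi$-mixing return times and a barely infinite measure. We prolong by the $r_N$ longest excursions. If $r_N/\log\log N\to\infty$, we obtain a strong law with explicit norming for every pointwise dual ergodic $T$ and every uniform set $E$, with no assumption on tails or mixing coefficients. This rate is optimal. For $\psi$-mixing return times with $\psi(1)<\infty$ and an arbitrary distribution, a series test determines all non-decreasing sequences $(r_N)$ for which a strong law holds. For the same systems we give a test for the almost sure asymptotics of the Birkhoff sums of non-integrable observables.
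\end{abstract}
\keywords{Infinite ergodic theory; Birkhoff sums; pointwise dual ergodicity; intermediate trimming}
\maketitle

\section{Introduction}

Throughout, $T$ is a conservative ergodic measure-preserving map of a $\sigma$-finite space $(X,\mathcal B,\mu)$ with $\mu(X)=\infty$, and
\[
S_Nf:=f+f\circ T+\dots+f\circ T^{N-1}.
\]
By Aaronson's theorem \cite[Thm.~2.4.2]{A}, the Birkhoff sums of a positive integrable $f$ are not almost surely asymptotic to any sequence of constants. By Hopf's ratio theorem \cite[Thm.~2.2.5]{A}, their fluctuations are the same for all such $f$. They can therefore be read from the excursions of the orbit out of a single set $E$ with $\mu(E)=1$.

Bonanno and Schindler \cite[Thms.~2.3 and 2.4]{BS} found a situation in which one excursion accounts for all the fluctuations. Let $\varphi$ be the return time to $E$ and $L(N)=\int_E\min(\varphi,N)\,d\mu$. Suppose that the successive return times are $\psi$-mixing and that
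\begin{equation}\label{old}
\sum_{n}\frac{\psi(n)}n<\infty,\qquad \sum_n\frac{n\,\mu(\varphi>n)^2}{L(n)^2}<\infty .
\end{equation}
Then $\frac{L(N)}N S_{N+m}f\to\int f\,d\mu$ almost everywhere, where $m$ is the length of the longest excursion that has started by time $N$. The second condition makes $L$ slowly varying. Among interval maps of the form $x+Cx^{1+p}$ near an indifferent fixed point, it allows only $p=1$. The introduction of \cite{BS} asks whether $\psi$-mixing can be relaxed, and whether intermediate trimming can reach other orders of infinity.

We answer both questions by prolonging the sums by the $r_N$ longest excursions. Theorem \ref{th-U} gives a strong law for every pointwise dual ergodic system as soon as $r_N/\log\log N\to\infty$. It needs no regular variation and no mixing coefficient. Theorem \ref{th-exact} says exactly how many excursions are needed when the return times are $\psi$-mixing, whatever their distribution. For the maps with $p>1$ the condition $r_N/\log\log N\to\infty$ turns out to be necessary. Between these maps and the systems of \cite{BS} there are thresholds such as $\log\log N/\log\log\log N$, with sharp constants. We then use these results to extend the theorem on non-integrable observables \cite[Thm.~2.7]{BS} to all orders of infinity, with a converse (Theorem \ref{th-non}). The convergence of Birkhoff averages of such observables was studied earlier by Lenci and Munday \cite{LM}.

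Strong laws after the removal of a fixed number of terms are due to Mori \cite{M} and Kesten and Maller \cite{KM} for independent variables, to Diamond and Vaaler \cite{DV} for continued fractions, and to Aaronson and Nakada \cite{AN} for $\psi$-mixing processes. The last result underlies \cite{BS} and the later papers \cite{BS2,CS}, in which $L$ is again slowly varying. For independent variables with regularly varying tails of index in $(-1,0)$, the threshold $\log\log n$ for intermediate trimming follows from work of Haeusler and Mason \cite{HM,H}. Kesseb\"ohmer and Schindler constructed trimming sequences for general distributions, under independence \cite{KS1} or a spectral gap \cite{KS2}. Auer and Liu \cite{AL} treat exponentially mixing systems.

We do not use these trimming theorems. A standard identity expresses trimmed sums through truncated sums, and we control all truncation levels at once, as in ratio inequalities for empirical processes. The necessary concentration is derived from the asymptotic renewal equation \cite[\S3.8]{A}. For non-integrable observables we also need a mixing version of Erickson's test \cite{E}. The corresponding test for a single term against a sum is due to Aaronson, Thaler and Zweim\"uller \cite{ATZ}.

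Section \ref{setting} contains the statements and Section \ref{examples} the applications. Their proofs are in Sections \ref{proofs} and \ref{minor}. Two appendices collect facts on mixing sequences.

Two questions remain. We prove necessary conditions only under $\psi$-mixing, and we do not know the exact condition on $(r_N)$ for a general uniform set. Also, Theorem \ref{th-non} concerns a class of norming sequences which contains $N$ and those of \cite{BS}; we do not claim that no others can occur.

\section{The setting and main results}\label{setting}

Fix $E$ with $\mu(E)=1$. Let $\varphi$ be its first return time, $T_E=T^\varphi$ the induced map, and $Y_k:=\varphi\circ T_E^{k-1}$. We write $\EE$ for the integral over $E$. Let $A_n:=\{\varphi=n\}$, and let $E_n$, $n\ge0$, be the set of points of $X$ whose orbit first meets $E$ at time $n$. Recall that $\mu(E_n)=\mu(\varphi>n)$. Put
\[
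\F(t):=\mu(\varphi>t),\quad L(t):=\int_0^t\F=\EE\min(\varphi,t),\quad
\alpha(t):=\frac t{L(t)},\quad \epsilon(t):=\alpha(t)\F(t)\le1 .
\]
The function $L$ is concave, with $L(t)=t$ on $[0,1]$. Both $L$ and $\alpha$ are non-decreasing and unbounded.

Let $R=R_N(x):=S_N1_E(x)$, and let $v_1<\dots<v_R$ be the times in $[0,N)$ at which the orbit of $x$ is in $E$. The \emph{excursions seen up to time $N$} have lengths $v_2-v_1,\dots,v_R-v_{R-1},N-v_R$. Let $w_r(N,x)$ be the sum of the $r$ largest lengths (of all of them if $R\le r$). For a.e.\ $x$, the sequence $N-w_r(N,x)$ goes from $0$ to infinity with increments $0$ or $1$. So the equation
\begin{equation}\label{def-m}
m=w_r(N+m,x)
\end{equation}
has a solution, and $m_r(N,x)$ denotes any solution. In words, the orbit runs for $N$ steps, not counting its $r$ longest excursions. The length of the longest excursion started by time $N$, which is used in \cite{BS}, solves \eqref{def-m} with $r=1$. Our norming constants are
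\[
\alpha_r(s):=\min_{n\in\N}\frac{s+rn}{L(n)},\qquad s\ge0,\ r\in\N .
\]

\begin{definition}
A non-decreasing sequence $(r_N)$ of positive integers is \emph{admissible} if, for every $f\in L^1(X,\mu)$ and a.e.\ $x\in X$,
\[
\lim_{N\to\infty}\frac1{\alpha_{r_N}(N)}\,S_{N+m_{r_N}(N,x)}f(x)=\int_Xf\,d\mu .
\]
\end{definition}

From now on, $(r_N)$ always denotes a non-decreasing sequence of positive integers. Let $\widehat T$ be the transfer operator of $T$. Let $\psi(n)$ be the supremum of $|\mu(B\cap B')/(\mu(B)\mu(B'))-1|$ over $k\ge1$ and sets $B\in\sigma(Y_1,\dots,Y_k)$, $B'\in\sigma(Y_i:i\ge k+n)$ of positive measure. We work under one of two assumptions.
\begin{itemize}
\item[(U)] $E$ is a \emph{uniform set}: for some probability density $g$ on $X$ and constants $c_n>0$, we have $c_n^{-1}\sum_{k<n}\widehat T^kg\to1$ in $L^\infty(E)$.
\item[($\Psi$)] $\psi(1)<\infty$ and $\psi(n)\to0$.
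\end{itemize}
Pointwise dual ergodicity means that $c_n^{-1}\sum_{k<n}\widehat T^kg\to\int g\,d\mu$ a.e.\ for all $g\in L^1$. In that case, by Egorov's theorem, every set of finite positive measure contains uniform sets of almost the same measure; we rescale $\mu$ to have $\mu(E)=1$. Assumption ($\Psi$) follows from the first condition in \eqref{old}.

\begin{theorem}\label{th-U}
Assume \textup{(U)} or \textup{($\Psi$)}. If $r_N/\log\log\alpha(N)\to\infty$, in particular if $r_N/\log\log N\to\infty$, then $(r_N)$ is admissible.
\end{theorem}

For the exact criterion we pass to the scales at which the norming constant doubles. For $2^j\ge r_1$ let
\[
\rho_j:=\min\{r:\ \alpha_r(N)\ge2^j\text{ for some $N\in\N$ with }r_N\le r\}.
\]
If $(r_N)$ has increments at most $1$, this is the value of $r_N$ when $\alpha_{r_N}(N)$ first reaches $2^j$. Define the real number $N_j\ge0$ by $\alpha_{\rho_j}(N_j)=2^j$, and put
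\[
P_j:=\max_{1\le k\le\rho_j}\left(\frac{2^j\,\F(N_j/k)}{\rho_j}\right)^{\rho_j+k}.
\]
The $k$-th expression corresponds to the event that $\rho_j+k$ out of $2^j$ excursions are longer than $N_j/k$.

\begin{theorem}\label{th-exact}
Assume \textup{($\Psi$)}. The following are equivalent.
\begin{itemize}
\item[(a)] $(r_N)$ is admissible.
\item[(b)] There are $f\in L^1$ with $\int f\,d\mu\neq0$ and constants $b_N$ such that $S_{N+m_{r_N}(N,x)}f(x)/b_N\to1$ a.e.
\item[(c)] For every $K>1$,
\begin{equation}\label{test}
\sum_j\min\big\{e^{-\rho_j/K},\,K^{\rho_j}P_j\big\}<\infty .
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Assume \textup{($\Psi$)}.
\begin{itemize}
\item[(a)] Suppose $\liminf_{t\to\infty}\epsilon(t)>0$, as happens when $\F$ is regularly varying with index in $(-1,0]$. Then $(r_N)$ is admissible if and only if $r_N/\log\log\alpha(N)\to\infty$.
\item[(b)] The constant sequence $r$ is admissible if and only if
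\begin{equation}\label{light}
\sum_n\epsilon(n)^{r+1}/n<\infty .
\end{equation}
In this case $\epsilon(t)\to0$ and $\alpha_r(N)\sim\alpha(N)$.
\end{itemize}
\end{corollary}

The series \eqref{light} is that of \cite{AN}, and the case $r=1$ contains \cite[Thm.~2.3]{BS}. The dependence on $x$ can also be moved into the norming, which extends \cite[Thm.~2.4]{BS}.

\begin{theorem}\label{th-fixed}
Assume the hypotheses of Theorem \ref{th-U}, or assume \textup{($\Psi$)} and that $(r_N)$ is admissible. Then, for every $f\in L^1(X,\mu)$ and a.e.\ $x$,
\[
\frac{S_Nf(x)}{\alpha_r(N-w_r(N,x))}\longrightarrow\int_Xf\,d\mu\qquad(N\to\infty),
\]
uniformly in the integers $r$ with $r_N\le r<R_N(x)$.
\end{theorem}

We turn to non-integrable observables. Call a sequence $\ell:\N\to(0,\infty)$ \emph{compatible} if there is an admissible $(r_N)$ such that, for every $\delta\in(0,1)$,
\begin{equation}\label{compat}
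\max\big\{|\ell(n)/\ell(N)-1|:\ n\le N,\ L(n)\ge\delta L(N/r_N)\big\}\to0\qquad(N\to\infty).
\end{equation}
Such an $\ell$ is slowly varying, and constants are compatible by Theorem \ref{th-U}. Put $G(n):=n\ell(n)$, $G(0):=0$ and $\Lambda(y):=\EE\min(G(\varphi),y)$. For measurable $f:X\to\R$ and $\eta>0$, let
\[
\Delta_\eta(n):=\operatorname*{ess\,sup}_{x\in A_n}\ \max_{0\le k\le n}\big(|S_kf(x)-G(k)|-\eta\,G(k)\big).
\]
We read $y/\Lambda(y)$ as $y$ when $y\in\{0,\infty\}$.

\begin{theorem}\label{th-non}
Assume \textup{($\Psi$)} and let $\ell$ be compatible. If
\begin{equation}\label{test2}
\sum_n\mu(A_n)\,\frac{\Delta_\eta(n)}{\Lambda(\Delta_\eta(n))}<\infty\qquad\text{for every }\eta>0,
\end{equation}
then $S_Nf/G(N)\to1$ a.e. If $f$ is constant on each $E_n$, then \eqref{test2} is also necessary.
\end{theorem}

For $\ell\equiv1$ we have $\Lambda=L$, and this is a test for the convergence of ordinary Birkhoff averages with no condition on the tail of $\varphi$.

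\section{Examples and applications}\label{examples}

\subsection{Maps with indifferent fixed points}\label{interval}
Conservative ergodic AFN maps are pointwise dual ergodic \cite{Z}. So Theorem \ref{th-U} applies to them, whatever their expansions at the indifferent fixed points.

Consider in particular the maps with two full branches of \cite[\S3.1]{BS}, which satisfy $T(x)-x\sim Cx^{1+p}$ at $0$. Let $E$ be the domain of the second branch. Then ($\Psi$) holds and $\F(t)\sim c\,t^{-1/p}$ for some $c>0$; see \cite{BS,T,Z}. If $p>1$, Corollary \ref{cor} shows that $(r_N)$ is admissible exactly when $r_N/\log\log N\to\infty$. If also $r_N=o(N)$, minimising $(N+r_Nn)/L(n)$ gives
\[
\alpha_{r_N}(N)\sim c^{-1}(p-1)^{1/p}\,N^{1/p}\,r_N^{1-1/p}.
\]

Theorem \ref{th-U} also applies to the two-dimensional continued fraction map of \cite[\S3.2]{BS}. For that map the first condition in \eqref{old} is proved in \cite{BS}, while the second is left open.

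\subsection{An intermediate threshold}
Assume ($\Psi$) and $\epsilon(t)\sim(\log\log t)^{-\gamma}$ with $\gamma>0$. An example is a tower with independent return times whose tail is asymptotic to the derivative of $\exp(\log t/(\log\log t)^\gamma)$. Let
\[
r_N\sim\lambda\,\frac{\log\log N}{\log\log\log N}.
\]
Then $(r_N)$ is admissible if $\lambda>1/\gamma$, and is not admissible if $\lambda<1/\gamma$.

Indeed, \eqref{alpha2} below gives $2^j\asymp N_j/L(N_j/\rho_j)$, $\log N_j\sim j\log2$ and $\rho_j\sim\lambda\log j/\log\log j$. Moreover $L(N_j)\sim L(N_j/\rho_j)$, because $\epsilon(N_j)\log\rho_j\to0$. Hence $2^j\F(N_j/k)/\rho_j\asymp(k/\rho_j)(\log j)^{-\gamma}$ uniformly in $k\le\rho_j$. It follows that $K^{\rho_j}P_j=j^{-\gamma\lambda+o(1)}$; for the lower bound take $k=\lceil\delta\rho_j\rceil$ with $\delta$ small. On the other hand, $e^{-\rho_j/K}=j^{-o(1)}$.

\subsection{Discussion of Theorem \ref{th-non}}
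Let $\ell$ be positive and slowly varying. Say that $f$ is \emph{of type $\ell$} if it is essentially bounded on each $E_n$ and $\operatorname{ess\,sup}_{E_n}|f/\ell(n)-1|\to0$. Let $k_\eta(n)$ be the least $k\ge1$ such that $|\ell(i)/\ell(n)-1|\le\eta$ for $k\le i\le n$, and put
\[
W(N):=\sum_{k=1}^N\ell(k)\,\F(k-1).
\]

\begin{proposition}\label{prop}
Assume \textup{($\Psi$)}.
\begin{itemize}
\item[(a)] If $\ell$ is compatible and $\sum_n\mu(A_n)\alpha(k_\eta(n))<\infty$ for all $\eta>0$, then $S_Nf\sim N\ell(N)$ a.e.\ for every $f$ of type $\ell$.
\item[(b)] Let \eqref{light} hold for some $r$, and let $f\notin L^1$ be of type $\ell$. Then $S_Nf\sim N\ell(N)$ a.e.\ if and only if $W(N)\sim\ell(N)L(N)$.
\item[(c)] The hypotheses of \cite[Thm.~2.7]{BS}, even without \textup{(ii)-(c)}, imply those of \textup{(b)} with $r=1$, as well as $W\sim\ell L$.
\end{itemize}
\end{proposition}

For instance, take $\ell(n)=\log^b(n+1)$ with $b>0$, and the maps of Section \ref{interval}. If $p>1$, then \eqref{compat} holds with $r_N\sim\log N$, and $k_\eta(n)=O(n^{1-\delta})$ for some $\delta=\delta(\eta)>0$. So (a) gives $S_Nf\sim N\log^bN$ a.e. If $p=1$ this fails by (b), since $W\sim\ell L/(1+b)$.

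\begin{example}
For the Farey map with $E=(1/2,1)$, ($\Psi$) holds, $\mu(A_n)\asymp n^{-2}$ and $\alpha(t)\asymp t/\log t$. Fix $s>0$, put $b(n)=n/(\log\log n)^s$, and let $n_{i+1}=n_i+\lceil b(n_i)\rceil$ with $n_1$ large. Let $f=1+(-1)^i$ on $E_n$ for $n_i\le n<n_{i+1}$, and $f=1$ elsewhere.

On $A_n$ we have $|S_kf-k|=O(b(n))$ for $k\le n$, and the first $3b(n)$ steps cross a whole block of length $(1+o(1))b(n)$. So, with $\ell\equiv1$, we have $\Delta_\eta(n)\asymp b(n)$ for $\eta\le1/10$. By Theorem \ref{th-non}, $S_Nf/N\to1$ a.e.\ if and only if $\sum1/(n\log n\,(\log\log n)^s)<\infty$, that is, $s>1$. Yet $S_\varphi f|_{A_n}\sim n$ for all $s$. Thus \cite[Cor.~3.7]{BS} needs an additional assumption, such as (ii)-(b) of Theorem 2.7 there.
\end{example}

\section{Proofs of the main results}\label{proofs}

\subsection{Reduction to trimmed sums}
Since $L$ is linear between integers,
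\begin{equation}\label{alpha1}
\alpha_r(s)L(t)\le s+rt\quad\text{for all }t\ge0,\text{ with equality for some }t\in\N .
\end{equation}
The function $\alpha_r$ is concave, strictly increasing and $1$-Lipschitz. Also $\alpha_r(0)=r$ and $\alpha_r\le\alpha_{r+1}\le2\alpha_r$. Considering $t\le s/r$ and $t\ge s/r$ gives
\begin{equation}\label{alpha2}
r\alpha(s/r)\le\alpha_r(s)\le2r\alpha(s/r).
\end{equation}

On $E$, let $\tau_n=Y_1+\dots+Y_n$, and let $\tau_n^r$ be this sum without its $r$ largest terms ($0$ if $n\le r$). Put
\[
Z_n(t):=\sum_{k\le n}\min(Y_k,t),\qquad\nu_r(N):=\min\{n:\tau_n^r\ge N\}.
\]
Then
\begin{equation}\label{var}
Z_n(t)\le\tau_n^r+rt,
\end{equation}
with equality if $r\le n$ and $t$ is the $r$-th largest of $Y_1,\dots,Y_n$.

Let $x\in E$, $n=R_M(x)$ and $N=M-w_r(M,x)$. Then $N$ is the $r$-trimmed sum of $Y_1,\dots,Y_{n-1},y$ for some $1\le y\le Y_n$. So $N\ge1$ if and only if $n>r$, and in that case $\tau_{n-1}^r<N\le\tau_n^r$. That is,
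\begin{equation}\label{R=nu}
R_M(x)=\nu_r(M-w_r(M,x)).
\end{equation}

Let $\Bad(n,\rho,\eta)\subset E$ be the set on which $|\alpha_r(\tau_n^r)/n-1|>\eta$ for some integer $r\in[\rho,n]$. Since $\alpha_r$ is strictly increasing and at least $r$, outside $\Bad(n,r,\eta)$ we have
\begin{equation}\label{sandwich}
(1-\eta)n>\alpha_r(N)\ \Rightarrow\ \nu_r(N)\le n,\qquad
(1+\eta)n<\alpha_r(N)\ \Rightarrow\ \nu_r(N)>n .
\end{equation}
Call a sequence of sets $\Omega_n\subset E$ \emph{exhausting} if a.e.\ point of $E$ lies in all but finitely many of them.

\begin{lemma}\label{reduce}
Suppose that for every $\eta>0$ there is an exhausting sequence with
\[
\sum_j\ \max_{2^{j-1}\le n\le2^{j+2}}\mu\big(\Omega_n\cap\Bad(n,\rho_j,\eta)\big)<\infty .
\]
Then, a.e.\ on $E$,
\begin{equation}\label{unif}
\nu_r(N)/\alpha_r(N)\to1\quad\text{as }\alpha_r(N)\to\infty\text{ over the pairs $(N,r)$ with }r\ge r_N .
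\end{equation}
Moreover $(r_N)$ is admissible and the conclusion of Theorem \ref{th-fixed} holds.
\end{lemma}

\begin{proof}
Fix $\eta<1/10$. For large $j$, select at most $5/\eta$ integers in $[2^{j-1},2^{j+2}]$, at least one in every subinterval of length $\eta2^j$. By the Borel--Cantelli lemma, a.e.\ point lies outside $\Bad(n,\rho_j,\eta)$ for all large $j$ and all selected $n$. If $r\ge r_N$ and $b=\alpha_r(N)\in[2^j,2^{j+1})$, then $r\ge\rho_j$. Apply \eqref{sandwich} to selected integers in $[(1-3\eta)b,(1-2\eta)b]$ and in $[(1+2\eta)b,(1+3\eta)b]$. This gives $|\nu_r(N)-b|\le3\eta b$, and proves \eqref{unif}.

For $x\in E_h$ we have $R_M(x)=R_{M-h}(T^hx)$ and $w_r(M,x)=w_r(M-h,T^hx)$. So $R_M(x)$ is the value of $\nu_r(N')$ at $T^hx$ whenever $N'=M-w_r(M,x)-h\ge1$. For admissibility take $M=N+m_{r_N}(N,x)$ and $r=r_N$. For Theorem \ref{th-fixed} take $M=N$. In both cases $r\ge r_{N'}$. Also $\alpha_r(N')\to\infty$, because $R_M(x)\to\infty$ and only finitely many pairs $(N',r)$ have $\alpha_r(N')$ below a given bound. Hence $R_M(x)\sim\alpha_r(N')\sim\alpha_r(N'+h)$. Finally, $S_Mf/R_M\to\int f\,d\mu$ a.e.\ by Hopf's theorem.
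\end{proof}

\subsection{Proof of Theorem \ref{th-U}}

\begin{lemma}\label{conc}
Assume \textup{(U)} or \textup{($\Psi$)}. For every $\eta\in(0,1)$ there are $c,C>0$ and an exhausting sequence such that
\[
\mu\big(\Omega_n\cap\{|Z_n(t)-nL(t)|>\eta Mt\}\big)\le Ce^{-cM}
\]
for all $n\in\N$, $t>0$ and $M\ge nL(t)/t$. Under \textup{($\Psi$)} one can take $\Omega_n=E$.
\end{lemma}

\begin{proof}
Under ($\Psi$) this is Lemma \ref{mix}(b). Assume (U), and define on $E$
\[
H_s:=\sum_{n\ge0}e^{-sn}\widehat T^ng\quad(s>0),\qquad
g_s:=\sum_{n\ge0}e^{-sn}\widehat T^n(g1_{E_n})\quad(s\ge0).
\]
As $s\downarrow0$, $g_s$ increases to the probability density $g_0$. We have $H_s=(1-e^{-s})\sum_ne^{-sn}\sum_{k\le n}\widehat T^kg$, and $c_n\to\infty$ by conservativity. So (U) gives $H_s/\EE H_s\to1$ in $L^\infty(E)$.

The measure $H_s\,d\mu$ counts the visits to $E$ of orbits with initial law $g\,d\mu$, a visit at time $n$ having weight $e^{-sn}$. A visit is either the first one or the return that follows an earlier visit. Hence
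\begin{equation}\label{renewal}
H_s=g_s+\widehat T_E(e^{-s\varphi}H_s),
\end{equation}
where $\widehat T_E$ is the transfer operator of $T_E$. Put $u=1-e^{-s\varphi}$ and $\Phi(s)=\EE u$. Integrating \eqref{renewal} gives $\EE(uH_s)=\EE g_s\to1$. Therefore $h:=\Phi(s)H_s\to1$ in $L^\infty(E)$.

Fix $\theta\in(0,1/4)$. Choose $s_0$ such that $\EE g_{s_0}>1-\theta$ and $|h-1|\le\theta$ for $s\le s_0$. Let $s\le s_0$, $\sigma=\pm\theta$ and $\omega:=1+\sigma(1-h)$. By \eqref{renewal} and $\widehat T_E1=1$,
\[
\widehat T_E(\omega+\sigma uh)=1+\sigma-\sigma\widehat T_E((1-u)h)=\omega+\sigma\Phi(s)g_s .
\]
Here $|\omega-1|\le\theta^2$, $0\le u\le1$ and $0\le\Phi(s)g_s\le h\le2$. So there is an absolute constant $C_0$ with
\[
\widehat T_E\big(\omega\,e^{(\sigma-C_0\theta^2)u}\big)\le\omega\,e^{(\sigma+C_0\theta^2)\Phi(s)g_s}.
\]
Let $\Sigma=\sum_{k=0}^{n-1}u\circ T_E^k$ and $\Sigma'=\Phi(s)\sum_{k=1}^ng_s\circ T_E^k$. By duality, the last inequality shows that $\EE[\omega\exp((\sigma-C_0\theta^2)\Sigma-(\sigma+C_0\theta^2)\Sigma')]$ is non-increasing in $n\ge0$. Thus
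\[
\EE\exp\big(\sigma(\Sigma-\Sigma')-C_0\theta^2(\Sigma+\Sigma')\big)\le2 .
\]
By Markov's inequality, outside a set of measure $4e^{-\theta^2M}$,
\[
|\Sigma-\Sigma'|\le C_0\theta(\Sigma+\Sigma')+\theta M .
\]
Let $\Omega_n$ be the set where $\sum_{k=1}^ng_{s_0}\circ T_E^k\ge(1-\theta)n$ and $\sum_{k=1}^ng_0\circ T_E^k\le(1+\theta)n$. These sets are exhausting by Birkhoff's theorem. On $\Omega_n$ we have $|\Sigma'-n\Phi(s)|\le\theta n\Phi(s)$ for all $s\le s_0$. Given $\eta'>0$, a small enough $\theta$ therefore yields
\begin{equation}\label{laplace}
\mu\Big(\Omega_n\cap\Big\{\Big|\sum_{k\le n}(1-e^{-sY_k})-n\Phi(s)\Big|>\eta'M\Big\}\Big)\le4e^{-\theta^2M}
\qquad(s\le s_0,\ M\ge n\Phi(s)).
\end{equation}

The ratio $\min(y,1)/(1-e^{-y})$ extends to a continuous function of $e^{-y}\in[0,1]$. Approximating it by a polynomial, we find real numbers $a_1,\dots,a_I$ with
\[
\Big|\min(y,1)-\sum_{i\le I}a_i(1-e^{-iy})\Big|\le\frac\eta3(1-e^{-y})\qquad(y\ge0).
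\]
Take $\eta'=\eta/(3I(1+\sum|a_i|))$ and $t\ge I/s_0$. Since $n\Phi(i/t)\le inL(t)/t\le iM$, we may apply \eqref{laplace} with $s=i/t$, $i\le I$, and with $IM$ in place of $M$. On $\Omega_n$, outside the $I$ exceptional sets,
\[
\frac{|Z_n(t)-nL(t)|}t\le\sum_i|a_i|\,\eta'IM+\frac\eta3(2M+\eta'IM)\le\eta M .
\]
For $t\le\lceil I/s_0\rceil$, both $Z_n$ and $L$ interpolate linearly between finitely many integers. By Birkhoff's theorem we may shrink $\Omega_n$, keeping it exhausting, so that $|Z_n(t)-nL(t)|\le\eta nL(t)$ on $\Omega_n$ for all these $t$.
\end{proof}

\begin{lemma}\label{all-t}
Assume \textup{(U)} or \textup{($\Psi$)}. For every $\eta\in(0,1)$ there are $c,C>0$ and an exhausting sequence, equal to $E$ under \textup{($\Psi$)}, with the following property. For all $n$ and $\rho>0$,
\begin{equation}\label{ratio}
|Z_n(t)-nL(t)|\le\eta\,(nL(t)+\rho t)\quad\text{for all }t>0
\end{equation}
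holds on $\Omega_n$ outside a set of measure $Ce^{-c\rho}$, and $\mu(\Omega_n\cap\Bad(n,\rho,\eta))\le Ce^{-c\rho}$.
\end{lemma}

\begin{proof}
We may assume $\rho\ge1$. The functions $z(t)=Z_n(t)/t$ and $\lambda(t)=nL(t)/t$ are continuous and non-increasing, equal $n$ on $(0,1]$, and vanish at $\infty$. Let $\delta=\eta/3$, and choose $\infty=t_0>t_1>\dots>t_I=1$ with $\lambda(t_i)=\min(i\delta\rho,n)$. By Lemma \ref{conc},
\[
|z(t_i)-\lambda(t_i)|\le\delta(\rho+\lambda(t_i))\quad\text{for all }i
\]
holds on $\Omega_n$ outside a set of measure $\sum_iCe^{-c(1+i\delta)\rho}\le C'e^{-c\rho}$. By monotonicity, $|z(t)-\lambda(t)|\le\delta\rho+\delta(\rho+\lambda(t)+\delta\rho)$ for all $t$. This gives \eqref{ratio}.

Suppose \eqref{ratio} holds and $\rho\le r\le n$. By \eqref{var}, $(1-\eta)nL(t)\le(1+\eta)(\tau_n^r+rt)$ for all $t$. At a $t$ with equality in \eqref{var}, we have $(1-\eta)(\tau_n^r+rt)\le(1+\eta)nL(t)$. Hence
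\[
\frac{1-\eta}{1+\eta}\le\frac{\alpha_r(\tau_n^r)}n\le\frac{1+\eta}{1-\eta}.
\]
Running the proof with $\eta/3$ in place of $\eta$ gives both assertions.
\end{proof}

Taking $t=N$ in \eqref{alpha1} gives $\alpha_r(N)\le2r\alpha(N)$. So $\alpha_r(N)\ge2^j$ forces $r\ge2^{j/2-1}$ or $\alpha(N)\ge2^{j/2}$. The hypothesis of Theorem \ref{th-U} therefore implies $\rho_j/\log j\to\infty$. Then $\sum_je^{-c\rho_j}<\infty$ for every $c>0$, and Lemmas \ref{all-t} and \ref{reduce} finish the proof.\qed

\subsection{Proof of Theorem \ref{th-exact}: sufficiency}
For the rest of the paper we assume ($\Psi$) and put $\kappa=1+\psi(1)$. The next lemma improves on $e^{-c\rho}$ when long excursions are rare.

\begin{lemma}\label{fine}
For every $\eta\in(0,1/10)$ there are $C$ and $D=2^{i_0}$, $i_0\in\N$, with the following property. Let $n,r\in\N$ and $N,h>0$ satisfy $n\ge\alpha_r(N)/2$ and
\begin{align}
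n\F\Big(\frac N{Dk}\Big)&\le\frac rD\,e^{-h/(r+k)}&&\text{for }k=1,\dots,r,\label{h1}\\
nt\F(t)&\le\frac ND\,e^{-h/(4r)}&&\text{for }\frac N{Dh}\le t\le\frac N{Dr}.\label{h2}
\end{align}
Then $\mu(\Bad(n,r,14\eta))\le Ce^{-h}$.
\end{lemma}

\begin{proof}
Take $c$ from Lemma \ref{all-t} and $D\ge\max\{8/\eta,\kappa/(c\eta),\kappa e^{10}\}$. Put
\[
\rho=h/c,\qquad s=N/(Dr),\qquad t_0=\min(s,\eta N/\rho),\qquad\theta=2h/(\eta N).
\]

\emph{Values between $t_0$ and $s$.} We have $\theta s\le h/(4r)$. If $t_0<s$, then $\theta t_0=2c$ and $t_0\ge N/(Dh)$. So \eqref{h2} gives, in all cases,
\[
J:=n\int_{t_0}^se^{\theta t}\F(t)\,dt\le\frac N{2cD}\le\frac{\eta N}{2\kappa}.
\]
In particular $nL(s)\le nL(t_0)+\eta N$. By Lemma \ref{mix}(a), $\EE e^{\theta(Z_n(s)-Z_n(t_0))}\le e^{\kappa\theta J}\le e^h$. Hence, outside a set of measure $e^{-h}$,
\begin{equation}\label{medium}
Z_n(s)\le Z_n(t_0)+\eta N .
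\end{equation}

\emph{Values above $s$.} We claim that, outside a set of measure $e^{-h}$,
\begin{equation}\label{large}
\tau_n^r\le Z_n(s)+\eta N .
\end{equation}
Let $\mathcal K=\{\min(2^i,r):i\ge0\}$. The \emph{class} of a value $y>s$ is the least $k\in\mathcal K$ with $y>N/(Dk)$. If $k>1$, then $y\le2N/(Dk)$. Let $m_k$ be the minimum of $k$ and the number of terms of $\tau_n^r$ of class $k$.

Suppose \eqref{large} fails. Then $\sum m_k/k\ge1$. This is clear if some $m_k=k$; otherwise $m_1=0$ and $\sum2Nm_k/(Dk)\ge\eta N$. Let $k_0$ be the least $k$ with $m_k>0$. The $r$ deleted terms all exceed $N/(Dk_0)$, and
\[
\frac r{r+k_0}+\sum_k\frac{m_k}{r+k}\ge\frac r{r+k_0}+\frac{k_0}{r+k_0}\sum_k\frac{m_k}k\ge1 .
\]
We sum over the positions of these $r+\sum m_k$ terms and use Lemma \ref{mix}(a) and \eqref{h1}. A given vector $(m_k)$ occurs on a set of measure at most
\[
\frac{(\kappa n\F(N/(Dk_0)))^r}{r!}\prod_k\frac{(\kappa n\F(N/(Dk)))^{m_k}}{m_k!}
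\le e^{-h}\Big(\frac{\kappa e}D\Big)^r\prod_k\frac{r^{m_k}}{m_k!}.
\]
Now $\sum_{m\le k}r^m/m!\le(er/k)^k\le e^{2\sqrt{rk}}$ and $\sum_{k\in\mathcal K}2\sqrt{rk}\le9r$. The sum over all vectors is thus at most $e^{-h}(\kappa e^{10}/D)^r\le e^{-h}$, as claimed.

\emph{Conclusion.} By \eqref{h1}, $n\F(s)\le r/2$, so $\alpha_r(N)\F(s)\le r$. Insert $L(t)\le L(s)+t\F(s)$ into the equality case of \eqref{alpha1}. This gives $\alpha_r(N)L(s)\ge N$. Therefore $V:=nL(t_0)\ge N/2-\eta N\ge N/4$.

Discard a set of measure $Ce^{-h}$, including $\Bad(n,\rho,\eta)$, so that \eqref{ratio}, \eqref{medium} and \eqref{large} hold. It remains to consider $r\le r'\le\min(\rho,n)$. Since $\rho t_0\le\eta N\le4\eta V$, \eqref{ratio} gives $|Z_n(t_0)-V|\le2\eta V$. Thus
\[
(1-6\eta)V\le Z_n(t_0)-\rho t_0\le\tau_n^{r'}\le\tau_n^r\le(1+10\eta)V .
\]
Hence $\alpha_{r'}(\tau_n^{r'})\le(\tau_n^{r'}+\rho t_0)/L(t_0)\le(1+14\eta)n$. In the other direction, for every $t$,
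\[
nL(t)\le nL(s)+rt\le(1+4\eta)V+r't\le\frac{1+4\eta}{1-6\eta}(\tau_n^{r'}+r't),
\]
so $\alpha_{r'}(\tau_n^{r'})\ge(1-10\eta)n$.
\end{proof}

Assume (c). Fix $\eta<1/10$, with $c$ and $D$ as above. Choose $h_0\ge1$ such that $\log_2(2Dh)\le h/2$ for $h\ge h_0$. Let $K\ge2/c$ be large in terms of $D$, and let $j_0$ be the first index in \eqref{test}. Put $p_j=e^{-\rho_j/K}$ if $j=j_0$ or $\rho_{j-1}<\rho_j$. Otherwise let $p_j$ be the $j$-th term of \eqref{test}. Each value of $\rho_j$ occurs at most once in the first case, so $\sum p_j<\infty$. Define $h_j$ by
\[
e^{-h_j}=\max_{0\le i\le j-j_0}e^{-i}p_{j-i}.
\]
Then $\sum e^{-h_j}<\infty$. By Lemma \ref{reduce}, it suffices to show that $\mu(\Bad(n,\rho_j,14\eta))=O(e^{-h_j})$ for $2^{j-1}\le n\le2^{j+2}$.

Write $r,N,h$ for $\rho_j,N_j,h_j$. If $h\le cr+h_0$, the bound follows from Lemma \ref{all-t}. Otherwise, for $0\le i\le\min(h/2,j-j_0)$,
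\[
p_{j-i}\le e^{i-h}\le e^{-h/2}<e^{-r/K}\le e^{-\rho_{j-i}/K}.
\]
So none of these indices falls under the first case of the definition of $p$. It follows that for all $i\le h/2$ we have $j-i>j_0$, $\rho_{j-i}=r$ and $K^rP_{j-i}\le e^{i-h}$. In particular $N>0$, since $N=0$ would give $P_j=1$. By concavity of $\alpha_r$, $N_{j-i}\le2^{-i}N$. Therefore
\[
n\F(2^{-i}N/k)\le2^{i+2}K^{-1/2}\,r\,e^{(i-h)/(r+k)}\qquad(0\le i\le h/2,\ 1\le k\le r).
\]
For $K$ large, the choice $i=i_0$ gives \eqref{h1}. For $t$ as in \eqref{h2}, choose $i\ge0$ with $2^{-i}N/r\le t<2^{1-i}N/r$. Then $2^i\le2Dh$, so $i\le h/2$. Taking $k=r$ gives $nt\F(t)\le8K^{-1/2}Ne^{-h/(4r)}$, which implies \eqref{h2} for $K$ large. Lemma \ref{fine} now gives the bound, so (c) implies (a).

\subsection{Proof of Theorem \ref{th-exact}: necessity}
Clearly (a) implies (b). Assume (b). By Hopf's theorem and \eqref{R=nu}, after rescaling $b_N$ we have $\nu_{r_N}(N)/b_N\to1$ a.e.\ on $E$.

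\emph{Bounded sequences.} Here $r_N$ and $\rho_j$ are eventually equal to the same $r$. If $\tau_n^r\ge N$ then $Z_n(N/r)\ge N$, because either $r$ terms exceed $N/r$ or no term of $\tau_n^r$ does. So
\[
\mu(\nu_r(N)\le n)\le nL(N/r)/N\le2n/\alpha_r(N).
\]
This forces $b_N\ge\alpha_r(N)/5$ for large $N$. Hence, a.e., $\tau^r_{2^{j-3}}<N_j$ for large $j$. Then fewer than $r+k$ indices $i\in(2^{j-4},2^{j-3}]$ have $Y_i>N_j/k$. Lemma \ref{mix}(c),(d) give $\sum_j\min(1,2^j\F(N_j/k))^{r+k}<\infty$ for each $k\le r$. So $\sum P_j<\infty$, and (c) holds.

\emph{Unbounded sequences.} By Lemma \ref{all-t} and \eqref{sandwich}, $\nu_{r_N}(N)/\alpha_{r_N}(N)\to1$ in measure. So we may take $b_N=\alpha_{r_N}(N)$. Fix $K$. With $c_0,d_0$ from Lemma \ref{mix}, choose an integer $l\ge5$ such that $c_0^22^{l-5}\ge K$. Let
\[
\mathcal J:=\{j:\ \rho_{j-1}=\rho_{j+l+2}\le j\}.
\]
For each $r$, at most $l+3$ indices $j$ have $\rho_j=r$ and $\rho_{j-1}<\rho_{j+l+2}$. Hence $\sum_{j\notin\mathcal J}e^{-\rho_j/K}<\infty$.

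Let $j\in\mathcal J$ be large and $r=\rho_j$. Every integer $N$ with $2^j\le\alpha_r(N)\le2^{j+l+2}$ has $r_N=r$. Indeed, $\rho_{j+l+2}=r$ gives $r_N\le r$. And $r_N<r$ would give $\rho_{j-1}<r$, since $\alpha_{r-1}(N)\ge2^{j-1}$. Apply the strong law at integers $N^\pm$ with $\alpha_r(N^\pm)$ within $1$ of $n\pm\delta2^j$, for any fixed small $\delta$. It gives $N^-\le\tau_n^r<N^+$ for large $j$. Thus, a.e.,
\begin{equation}\label{path}
\max_{2^{j+1}\le n\le2^{j+l+1}}|\alpha_r(\tau_n^r)-n|=o(2^j)\qquad(j\to\infty,\ j\in\mathcal J).
\end{equation}

Put $M=2^{j+l}$, and choose $t\in\N$ with $ML(t)=N_{j+l}+rt$. Using \eqref{alpha1} at $t\pm1$, we get
\begin{equation}\label{quantile}
M\F(t)\le r\le M\F(t-1).
\end{equation}
We construct an event $B_j$ on which the maximum in \eqref{path} is at least a fixed multiple of $2^j$.

\emph{Case 1: $t\le N_j/r$.} Let $k$ attain the maximum in $P_j$, and put $y=2^j\F(N_j/k)/r$. By \eqref{quantile}, $2^ly\le1$. Let $n_1=M/2$ and $n_2=n_1+2^{j-2}$. Let $B_j$ be the event that $Y_i>N_j/k$ for at least $r$ indices in $(M/4,n_1]$ and for at least $k$ indices in $(n_1+d_0,n_2]$. By Lemma \ref{mix}(c),
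\[
\mu(B_j)\ge\tfrac12(c_02^{l-2}y)^r(c_0y/8)^k\ge\tfrac12K^rP_j .
\]
On $B_j$ we have $\tau^r_{n_2}\ge\tau^r_{n_1}+N_j$. By \eqref{alpha1}, $2^jL(t)\le N_j+rt\le2N_j$. By concavity, $\alpha_r$ has slope at least $1/L(t)\ge2^{j-1}/N_j$ on $[0,N_{j+l}]$. So on $B_j$, either $\alpha_r(\tau^r_{n_2})>M$ or $\alpha_r(\tau^r_{n_2})-\alpha_r(\tau^r_{n_1})\ge2^{j-1}$. In both cases the maximum in \eqref{path} is at least $2^{j-3}$.

\emph{Case 2: $t>N_j/r$.} Put $Q=ML(t)/t$. Since $2^jL(t)\le2rt$, we have $r\le Q\le2^{l+1}r$. Let $\gamma$ be a small negative power of $2$, depending only on $l$, $c_0$ and $K$. Let $B_j$ be the event that
\[
\sum_{\gamma M<i\le(1-3\gamma)M}\min(Y_i/t,1)\ge(1-5\gamma)Q
\]
and that $Y_i\ge t$ for at least $m=\lceil5\gamma Q\rceil$ indices in $((1-2\gamma)M,(1-\gamma)M]$.

The displayed sum has mean $(1-4\gamma)Q$, and $Q\to\infty$. By Lemma \ref{mix}(b), the first requirement has probability at least $1/2$ for large $j$. Also $m\le2^{l+4}\gamma r$ for large $j$. By \eqref{quantile} and Lemma \ref{mix}(c), the second requirement has probability at least $(c_02^{-l-4})^{2^{l+4}\gamma r}$. So $\mu(B_j)\ge e^{-r/K}/4$ if $\gamma$ is small. On $B_j$, with $n=(1-\gamma)M$, \eqref{var} gives $\tau_n^r\ge Qt-rt=N_{j+l}$. Hence $\alpha_r(\tau_n^r)-n\ge\gamma M$.

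By \eqref{path}, a.e.\ point lies in finitely many $B_j$. Lemma \ref{mix}(d) gives $\sum_{j\in\mathcal J}\mu(B_j)<\infty$, and \eqref{test} follows.\qed

\subsection{Proofs of Theorem \ref{th-fixed} and Corollary \ref{cor}}
We have verified the hypothesis of Lemma \ref{reduce} in both situations of Theorem \ref{th-fixed}. This proves that theorem, and also \eqref{unif} in both situations.

In Corollary \ref{cor}(a), we have $\epsilon_0:=\inf_{t>0}\epsilon(t)>0$. Taking $k=\rho_j$ and using \eqref{alpha2} gives $P_j\ge\epsilon_0^{2\rho_j}$. So admissibility implies $\sum e^{-\rho_j/K}<\infty$ for all large $K$. By monotonicity $je^{-\rho_j/K}\to0$, whence $\rho_j/\log j\to\infty$. For $j=\lfloor\log_2\alpha(N)\rfloor$ we have $r_N\ge\rho_j$. Thus $r_N/\log\log\alpha(N)\to\infty$. The converse is Theorem \ref{th-U}.

In (b), condition \eqref{test} means $\sum P_j<\infty$, and $P_j\asymp\max_{k\le r}\epsilon(N_j/k)^{r+k}$ by \eqref{alpha2}. We have $\epsilon(t)\le2\epsilon(t')$ for $t/2\le t'\le t$. So \eqref{light} is equivalent to $\int_1^\infty\epsilon(t)^{r+1}dt/t<\infty$. Since $N_{j+1}\ge2N_j$, it implies $\sum P_j<\infty$.

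Conversely, let $\sum P_j<\infty$. On $[N_j,N_{j+1}]$ we have $\epsilon\le\alpha(N_{j+1})\F(N_j)=O(\epsilon(N_j))$. So $\epsilon(t)\to0$, $L$ is slowly varying, and $N_{j+1}/N_j$ is bounded. Hence the integral converges. Finally, $\alpha(N)\le\alpha_r(N)\le(1+r\delta)N/L(\delta N)$ for each $\delta>0$, so $\alpha_r\sim\alpha$.\qed

\subsection{Proof of Theorem \ref{th-non}}
By \eqref{compat}, for large $N$ we have $\ell(n)/\ell(N)\in[1/2,2]$ whenever $n\le N$ and $L(n)\ge L(N)/16$. Iterating this, and using $L(n+1)\le2L(n)$, we get
\begin{equation}\label{potter}
\max\Big\{\frac{\ell(n)}{\ell(N)},\frac{\ell(N)}{\ell(n)}\Big\}\le C\Big(\frac{L(N)}{L(n)}\Big)^{1/2}\qquad(1\le n\le N).
\end{equation}
By Karamata's theorem \cite[Prop.~1.5.8]{BGT}, $\widetilde G(n):=\sum_{k\le n}\ell(k)\sim G(n)$. Note that $\EE\widetilde G(\min(\varphi,n))=W(n)$. Keeping in $W(n)$ only the terms with $L(k)\ge L(n)/2$, we obtain from \eqref{potter}
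\begin{equation}\label{Lambda}
\Lambda(G(n))\ge cW(n)\ge c'\ell(n)L(n)\to\infty .
\end{equation}
In particular $\EE G(\varphi)=\infty$.

\begin{lemma}\label{pieces}
For a.e.\ $x\in E$, the lengths $y_1,\dots,y_n$ of the excursions seen up to time $N$ satisfy $\sum_iG(y_i)\sim G(N)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $r=r_N$ be as in \eqref{compat}, $v=N/r$ and $b=4\alpha_r(N)$. For large $N$ we have $n\le\nu_r(N)\le b/2$. We claim that, for large $N$,
\begin{equation}\label{short}
\sum_i\min(y_i,t)\le4bL(t)\le32NL(t)/L(v)\qquad(1\le t\le v).
\end{equation}
Put $N'=\lceil bL(t)\rceil$ and $r'=\lceil bL(t)/t\rceil$. By \eqref{alpha2}, the second inequality holds and $bL(t)/t\ge r$. If $N'>N$, the first inequality follows from $\sum y_i=N$. Otherwise $r'\ge r_{N'}$. Also $\alpha_{r'}(N')\ge b$, because $L(s)\le L(t)(1+s/t)$ for all $s$. So \eqref{unif} gives $\nu_{r'}(N')>n$. By \eqref{var}, $Z_n(t)\le N'+r't\le4bL(t)$, which proves \eqref{short}.

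Fix $\delta\in(0,1)$. For the lengths with $L(y_i)\ge\delta L(v)$, we have $\ell(y_i)\sim\ell(N)$ uniformly. Group the others by the integer $k\ge0$ with $2^{-k-1}\le L(y_i)/L(v)<2^{-k}$. By \eqref{short}, the $k$-th group has total length at most $32N2^{-k}$. In this group $\ell(y_i)\le C2^{k/2}\ell(N)$, by \eqref{potter} and $\ell(\lfloor v\rfloor)\sim\ell(N)$. So these groups contribute $O(\delta N)$ to $\sum y_i=N$, and $O(\delta^{1/2}G(N))$ to $\sum G(y_i)$. Let $\delta\to0$.
\end{proof}

Since $G(N-h)\sim G(N)\to\infty$ for fixed $h$, it is enough to consider $x\in E$. With the notation of Lemma \ref{pieces},
\[
\Big|S_Nf-\sum_{i\le n}G(y_i)\Big|\le\eta\sum_{i\le n}G(y_i)+\sum_{i\le n}\Delta_\eta(Y_i).
\]
Assume \eqref{test2}, and apply Lemma \ref{erickson}(a) with $U_i=G(Y_i)$ and $V_i=\Delta_\eta(Y_i)$. The last sum is $o(\sum_{i<n}G(Y_i))$, and $Y_i=y_i$ for $i<n$. As $\eta$ is arbitrary, Lemma \ref{pieces} gives $S_Nf\sim G(N)$.

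Conversely, let $f$ be constant on each $E_n$ and let $S_Nf\sim G(N)$ a.e. Put $x_n=\sum_{i<n}G(Y_i)$. Apply Lemma \ref{pieces} at the times $\tau_{n-1}$ and $\tau_{n-1}+k$, and subtract. This gives
\[
S_kf(T_E^{n-1}x)=G(k)+o(x_n+G(k)),\quad\text{uniformly in }0\le k\le Y_n .
\]
The left side depends only on $k$ and $Y_n$. Hence $\Delta_\eta(Y_n)\le x_n$ eventually, and Lemma \ref{erickson}(b) yields \eqref{test2}.\qed

\section{Proof of Proposition \ref{prop}}\label{minor}

(a) Let $\eta<1$. A point of $A_n$ passes through $E_{n-1},E_{n-2},\dots,E_1$ in turn. The uniform convergence theorem \cite[Thm.~1.2.1]{BGT} and Karamata's theorem give
\begin{equation}\label{within}
S_kf=O(1)+(1+o(1))(k-1)\ell(n)\quad\text{on }A_n,\text{ uniformly in }1\le k\le n .
\end{equation}
Put $q=k_{\eta/4}(n)$ and let $n$ be large. For $k\ge q$ we get $|S_kf-G(k)|\le O(1+\ell(n))+\eta G(k)$. For $k<q$, both $S_kf$ and $G(k)$ are $O(G(q))$, since $\ell(n)\le2\ell(q)$. So $\Delta_\eta(n)=O(G(q))$. By \eqref{Lambda} and the concavity of $\Lambda$, we have $\Delta_\eta(n)/\Lambda(\Delta_\eta(n))=O(\alpha(q))$. Theorem \ref{th-non} applies.

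(b) Suppose $W\sim\ell L$. Then
\[
\frac{W(k)-W(k-1)}{W(k)}\sim\frac{L(k)-L(k-1)}{L(k)}\to0 .
\]
So $\log(W(N)/W(n))=(1+o(1))\log(L(N)/L(n))$ as $n\to\infty$, uniformly in $N\ge n$. Since $\ell\sim W/L$, \eqref{compat} holds with the admissible constant sequence $r$. In particular $L(k_\eta(n))\le L(n)/4$ for large $n$.

Define $t_i$ by $L(t_i)=2^i$. Then $k_\eta(n)\le t_i$ for large $n\in(t_{i+1},t_{i+2}]$. So the series in (a) is bounded by a constant plus
\[
\sum_i\F(t_{i+1})\alpha(t_i)\le\sum_i\frac{\alpha(t_i)}{\alpha(t_{i+1})}=2\sum_i\frac{t_i}{t_{i+1}}.
\]
Apply H\"older's inequality to $\log2=\int_{t_i}^{t_{i+1}}\epsilon(t)\,dt/t$ and use \eqref{light}. This gives $\sum_i(\log(t_{i+1}/t_i))^{-r}<\infty$. So the series converges, and (a) applies.

Conversely, suppose $S_Nf\sim G(N)$ a.e. Since $f\notin L^1$, we have $\EE\widetilde G(\varphi)=\infty$. Then \eqref{within} gives $\sum_{k\le n}\widetilde G(Y_k)\sim S_{\tau_n}f\sim G(\tau_n)$ a.e.\ on $E$. Let $n=\lfloor\alpha(N)\rfloor$. As $\epsilon(t)\to0$, we have $n\F(\delta N)\to0$ and $nL(\delta N)\sim N$ for each $\delta>0$. Lemma \ref{conc}, with $t=\delta N$, $M=2/\delta$ and $\delta$ small, shows that $\tau_n/N\to1$ in measure. Hence
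\[
\zeta:=\sum_{k\le n}\widetilde G(\min(Y_k,N))/\widetilde G(N)\to1\quad\text{in measure}.
\]
Its mean is $\lambda=nW(N)/\widetilde G(N)$, and $\EE\zeta^2\le\lambda+\kappa\lambda^2$. So $(\zeta-1)/(1+\lambda)$ is bounded in $L^2$, and therefore tends to $0$ in $L^1$. Thus $\lambda\to1$, which means $W\sim\ell L$.

(c) In \cite[Thm.~2.7]{BS}, $f$ lies between functions $g_1,g_2$ whose values on $E_n$ are $(n+1)L_i(n+1)-nL_i(n)$. Here $L_1\sim L_2$ are normalised slowly varying, so these values are asymptotic to $L_1(n)$. Thus $f$ is of type $\ell=L_1$.

The function called $\ell_1$ there differs from $\Lambda$ by a bounded amount, and $\Lambda(G(N))\sim W(N)\to\infty$. Assumption (ii)-(e) gives $\Lambda(\alpha(N))\sim\ell(N)L(N)$ and $\Lambda(y\Lambda(y))\sim\Lambda(y)$. Taking $y=\alpha(N)$, we get $W(N)\sim\Lambda(G(N))\sim\ell(N)L(N)$. Consequently, the part of the integral in (ii)-(d) over $[G(n),G(n+1))$ is asymptotic to $\epsilon(n)^2/n$. So \eqref{light} holds with $r=1$.\qed

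\appendix
\section{Estimates for $\psi$-mixing sequences}

\begin{lemma}\label{mix}
Assume \textup{($\Psi$)}. Fix $d_0$ with $\psi(d_0)\le1/2$, and put $c_0=1/(8d_0)$.
\begin{itemize}
\item[(a)] For functions $u_i\ge0$ and a finite set $I$, $\EE\prod_{i\in I}u_i(Y_i)\le\prod_{i\in I}\kappa\,\EE u_i(\varphi)$. Hence $\EE\prod_{i\le n}(1+u(Y_i))\le\exp(\kappa n\,\EE u(\varphi))$ for $u\ge0$.
\item[(b)] For each $\eta\in(0,1)$ there is $c>0$ such that, whenever $0\le u\le1$ and $M\ge n\,\EE u(\varphi)$,
\[
\mu\Big(\Big|\sum_{i\le n}u(Y_i)-n\,\EE u(\varphi)\Big|>\eta M\Big)\le2e^{-cM}.
\]
\item[(c)] If $n\ge md_0$, then at least $m$ of $Y_1,\dots,Y_n$ exceed $t$ with probability at least $(c_0\min(1,n\F(t)/m))^m$.
\item[(d)] Let $0<a<b$, and let $B_j$ be determined by the $Y_i$ with $a2^j\le i\le b2^j$. If a.e.\ point lies in finitely many $B_j$, then $\sum\mu(B_j)<\infty$.
\end{itemize}
\end{lemma}

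\begin{proof}
For $u\ge0$, conditioning on $Y_1,\dots,Y_{i-d}$ changes the mean of $u(Y_i)$ by a factor between $1-\psi(d)$ and $1+\psi(d)$. This gives the first part of (a). Expanding the product gives the second.

For (b), let $\theta=\eta/6$ and $\bar u=\EE u(\varphi)$, and choose $d$ with $\psi(d)\le\theta$. Since $e^{\pm\theta u}\le1\pm\theta u+\theta^2u$, the conditional mean of $e^{\pm\theta(u(Y_i)-\bar u)}$ given $Y_1,\dots,Y_{i-d}$ is at most $e^{3\theta^2\bar u}$. Multiply along each residue class modulo $d$, and combine the classes by H\"older's inequality:
\[
\EE\exp\Big(\pm\frac\theta d\sum_{i\le n}(u(Y_i)-\bar u)\Big)\le e^{3\theta^2M/d}.
\]
Markov's inequality gives (b) with $c=\eta^2/(12d)$.

For (c), take $mq$ indices spaced by $d_0$, where $q=\lfloor n/(md_0)\rfloor$, and split them into $m$ consecutive groups. Given the earlier groups, a group contains a value above $t$ with probability at least $1-(1-\F(t)/2)^q\ge c_0\min(1,n\F(t)/m)$.

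In (d), a divergent series would diverge along an arithmetic progression of $j$ whose index ranges are eventually $d_0$ apart. The probability of avoiding all late $B_j$ in this progression would be at most $\prod(1-\mu(B_j)/2)=0$.
\end{proof}

\section{Comparison of two non-integrable sums}

For independent variables the following test goes back to \cite{E}. A version of (b) for mixing processes is in \cite{ATZ}.

\begin{lemma}\label{erickson}
Assume \textup{($\Psi$)}. Let $U_k=u(Y_k)>0$ and $V_k=v(Y_k)\ge0$, with $\EE U_1=\infty$. Put $x_k=U_1+\dots+U_{k-1}$, $\beta(y)=y/\EE\min(U_1,y)$ for $y>0$, and $\beta(0)=0$.
\begin{itemize}
\item[(a)] If $\EE\beta(V_1)<\infty$, then $V_1+\dots+V_n=o(x_n)$ a.e.
\item[(b)] If a.e.\ $V_n\le x_n$ for all large $n$, then $\EE\beta(V_1)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y>0$. Lemma \ref{mix}(b), applied to $\min(u/y,1)$, gives $\mu(x_{q+1}\le y)\le2e^{-cq/\beta(y)}$ for $q\ge2\beta(y)$. As $\beta(y)\ge1$, we get $\sum_{q\ge0}\mu(x_{q+1}\le y)\le C\beta(y)$.

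Let $I$ be an interval of length $y$ determined by $Y_k,\dots,Y_n$. Condition further on the largest $i<k$ with $x_k-x_i\in I$; this involves only $Y_i,\dots,Y_n$. Any other such index $i-q$ satisfies $U_{i-q}+\dots+U_{i-1}\le y$. Therefore
\begin{equation}\label{count}
\EE\big[\#\{i<k:x_k-x_i\in I\}\mid Y_k,\dots,Y_n\big]\le C\kappa\beta(y).
\end{equation}

Fix $n$. Put $b_{n+1}=\infty$ and $b_k=\min(x_k,b_{k+1})-V_k$ for $k=n,\dots,1$. Then
\[
b_k=\min_{k\le m\le n}(x_m-V_k-\dots-V_m),
\]
so $x_k-b_k$ is determined by $Y_k,\dots,Y_n$. Call $i<n$ \emph{covered} if $V_{i+1}+\dots+V_m>x_m-x_i$ for some $m\in(i,n]$, that is, if $b_{i+1}<x_i$. For a covered $i$, the largest $k>i$ with $b_k\le x_i$ satisfies $x_i\in[b_k,b_k+V_k)$. By \eqref{count}, the expected number of covered indices is at most $C\kappa n\,\EE\beta(V_1)$. Divide by $n$ and let $n\to\infty$. Stationarity gives
\[
\mu(V_2+\dots+V_m>x_m\text{ for some }m\ge2)\le C\kappa\,\EE\beta(V_1).
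\]
Apply this to $\eta^{-1}V_k1_{\{V_k>y\}}$, where $\eta<1$. Outside a set whose measure tends to $0$ as $y\to\infty$, we have $V_2+\dots+V_m\le ym+\eta x_m$ for all $m$. Since $m=o(x_m)$ by Birkhoff's theorem, (a) follows.

(b) Choose $m_0$ such that $B=\{V_m\le x_m\text{ for all }m\ge m_0\}$ has measure at least $1/2$. The set $\{V_n>x_n\}\cap T_E^{-(n+d_0)}B$ has measure at least $\mu(V_n>x_n)/4$. No point lies in more than $d_0+m_0$ of these sets. Hence $\sum_n\mu(V_n>x_n)<\infty$.

Given $V_n=y>0$, the probability of $x_n\ge y$ is at most $\kappa(n-1)/\beta(y)$, by Markov's inequality for $\sum_{i<n}\min(U_i,y)$. This is at most $1/2$ for $n-1\le\beta(y)/(2\kappa)$. So the series is at least $\EE\beta(V_1)/(4\kappa)$.
\end{proof}

\end{document}
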